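\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\bar{\otimes}}}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\vfi}{\varphi}
\newcommand{\de}{\Delta}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\ah}{\hat{A}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\au}{A_{\uu}}
\newcommand{\ahu}{\hat{A}_{\uu}}
\newcommand{\deu}{\Delta_{\uu}}
\newcommand{\Ru}{R_{\uu}}
\newcommand{\Su}{S_{\uu}}
\newcommand{\vfiu}{\varphi_{\uu}}
\newcommand{\psiu}{\psi_{\uu}}
\newcommand{\lau}{\Lambda_{\uu}}
\newcommand{\sdeu}{\delta_{\uu}}
\newcommand{\tauu}{\tau^{\uu}}
\newcommand{\siu}{\sigma^{\uu}}
\newcommand{\siup}{\sigma^{\prime\,\uu}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
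\newcommand{\C}{\mathbb{C}}
\newcommand{\cst}{C$^*$}

\newenvironment{demo}{\par\medskip\noindent\textbf{Proof :}\ \ }{\hfill\rule{2mm}{2mm}\par\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\LARGE\bf A short route to the universal form of a\\[1mm] locally compact quantum group}

\bigskip\bigskip

{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent Kustermans proved that every non-degenerate $^*$-representation of the convolution $^*$-algebra of a reduced \cst-algebraic quantum group has a unitary generator, and that the enveloping \cst-algebra inherits the whole quantum group structure. We give a shorter proof. A Schwarz inequality for finite matrices, iterated along convolution powers, shows in one estimate that the Kronecker product with the regular representation is bounded and factors through the reduced dual. An algebraic cancellation then yields the generator. The scaling group and both modular groups are obtained from a single action of $\R^3$.
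\end{abstract}

\section*{Introduction}

For a locally compact group $G$, every non-degenerate $^*$-representation of $L^1(G)$ comes from a unitary representation of $G$. The classical proof lets the points of $G$ act on $L^1(G)$ by translation, so it does not carry over to quantum groups. For Kac algebras, E.~Kirchberg found a substitute (see sections 1.4 and 3.1 of \cite{ES}). He forms the Kronecker product of the given representation with the regular one, shows that this product has a generator, and divides that generator by the multiplicative unitary.

\medskip

For the locally compact quantum groups of J.~Kustermans and S.~Vaes \cite{KV1}, the antipode may be unbounded, and the involution is only defined on a dense subalgebra $L^1_*(A)$ of $L^1(A)$. Kustermans \cite{Kus} extended Kirchberg's theorem to this algebra. He went on to show that the enveloping \cst-algebra $\au$ of $L^1_*(\ah)$ has a comultiplication, Haar weights, an antipode and a modular element, which obey the same relations as those of $A$. Later work, such as \cite{BDS} and \cite{DS}, quotes the existence of generators from \cite{Kus}, and we know of no other proof. P.M.~So{\l}tan and S.L.~Woronowicz \cite{SW} construct a universal \cst-algebra directly from corepresentations, so the question of generators does not arise in their approach.

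\medskip

The proof in \cite{Kus} has five stages. The Kronecker product is shown to be bounded, by a criterion for positive functionals on Banach $^*$-algebras. The scaling group is lifted to the enveloping algebra, to produce a separating family of functionals which are continuous for the $L^1$-norm. This family is used to compare the kernels of the Kronecker product and the regular representation. It is used again to divide by the multiplicative unitary. Finally, a theorem of \cite{W2} places the generator in the right multiplier algebra.

In this paper one estimate, proposition \ref{power}, replaces the first three stages. The finite corners of the Kronecker product satisfy a Schwarz inequality. They also satisfy a crude $L^2$-bound, whose constant depends on the corner. Passing to high convolution powers removes the constant. These powers are self adjoint, so the unbounded involution does no harm, and it costs us only a density lemma. No separating family is needed for the division either, and the multiplier property is read off from the construction.

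\medskip

Several ingredients are borrowed. The use of the Kronecker product and the identity in lemma \ref{matrix} are Kirchberg's, and square integrability is already used in \cite{ES} and \cite{Kus}. Removing a constant by convolution powers is a device of M.~Cowling, U.~Haagerup and R.~Howe \cite{CHH}. Cancelling a leg because invariant elements are scalar is a technique of R.~Meyer, S.~Roy and S.L.~Woronowicz \cite{MRW}; our use of it is close to that of M.~Daws in section 3 of \cite{Daws}. Once the generator is available we keep to the plan of \cite{Kus}. The main shortcut in that part is section 4, which is modelled on Woronowicz's characters of a compact quantum group \cite{W1}.

\medskip

Section 1 lists the facts about reduced quantum groups on which we rely. No result of \cite{Kus} is assumed. Section 2 proves the existence of generators (theorem \ref{generator}). Sections 3 to 7 construct the comultiplication, the automorphism groups, the Haar weights, the antipode and the modular element of $\au$, and theorem \ref{structure} collects the outcome. The side results of \cite{Kus} on arbitrary bi-automorphisms and on describing the antipode by infinite rows and columns are not needed for these theorems, and we do not reprove them.

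\section*{Notations and conventions}

We write $[X]$ for the closed linear span of $X$, $\ot$ for the minimal tensor product, $\ovt$ for the von Neumann tensor product and $\chi$ for the flip. Legs are numbered as usual. A \emph{morphism} from $B$ to $C$ is a non-degenerate $^*$-homomorphism $B\to M(C)$. For a functional $\om$ we put $(\om a)(x)=\om(ax)$ and $\bar\om(x)=\overline{\om(x^*)}$. Vector functionals are written $\om_{u,v}(x)=\langle xu,v\rangle$.

A \emph{corepresentation} of a bi-\cst-algebra $(B,\de)$ on a \cst-algebra $C$ is a unitary $X\in M(B\ot C)$ with $(\de\ot\io)(X)=X_{13}X_{23}$.

A weight $\eta$ on $B$ is \emph{proper} if it is non-zero, densely defined and lower semi-continuous. It is then the pointwise supremum of the positive functionals which it dominates \cite{Com}. We put $\cN_\eta=\{a\mid\eta(a^*a)<\infty\}$. The weight is \emph{left invariant} if $\eta((f\ot\io)\de(a))=\eta(a)$ for all states $f$ and all $a\geq0$ with $\eta(a)<\infty$. Right invariance is defined symmetrically. For left invariant $\eta$ and $a,b\in\cN_\eta$, the slice $(\io\ot\eta)((1\ot b^*)\de(a))$ is the multiplier on which each state $f$ takes the value $\eta(b^*(f\ot\io)\de(a))$. Its adjoint is $(\io\ot\eta)(\de(a^*)(1\ot b))$.

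One-parameter groups on \cst-algebras are pointwise norm continuous, and $\sigma_z$ denotes the analytic extension of such a group $\sigma$. A proper weight $\eta$ is \emph{KMS} with modular group $\sigma$ if it is $\sigma$-invariant and $\eta(a^*a)=\eta(\sigma_{i/2}(a)\sigma_{i/2}(a)^*)$ for $a\in D(\sigma_{i/2})$.

\section{The reduced quantum group and its dual}

Fix a reduced \cst-algebraic quantum group $(A,\de)$ in the sense of \cite{KV1}. Let $A$ act on the GNS-space $H$ of its faithful left Haar weight $\vfi$, with GNS-map $\Lambda$, and put $N=A''$. The following facts belong to the reduced theory of \cite{KV1} and \cite{KV2}. The first three items describe the structure that is to be lifted.

\medskip\noindent\textbf{1. The antipode.}
We have $S=R\tau_{-i/2}$, where $\tau$ is a one-parameter group and $R$ is an involutive $^*$-antiautomorphism which commutes with $\tau$ and satisfies $\de R=\chi(R\ot R)\de$. So $S$ is closed and antimultiplicative, and $S(S(x)^*)^*=x$ on $D(S)$. For $a,b\in\cN_\vfi$,
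\[S\bigl((\io\ot\vfi)(\de(b^*)(1\ot a))\bigr)=(\io\ot\vfi)((1\ot b^*)\de(a)),\]
and the elements to which $S$ is applied here span a core for $S$.

\medskip\noindent\textbf{2. The Haar weights.}
Up to scalars, $\vfi$ is the only left invariant proper weight and $\psi=\vfi R$ is the only right invariant one. They are KMS, with modular groups $\sigma_t$ and $\sigma'_t=R\sigma_{-t}R$. The groups $\sigma,\sigma',\tau$ commute, and
\begin{equation}\label{comm}
\de\sigma_t=(\tau_t\ot\sigma_t)\de,\qquad \de\sigma'_t=(\sigma'_t\ot\tau_{-t})\de,\qquad \de\tau_t=(\tau_t\ot\tau_t)\de=(\sigma_t\ot\sigma'_{-t})\de .
\end{equation}
There is a number $\nu>0$ such that
\begin{equation}\label{scale}
\vfi\sigma'_t=\nu^t\vfi,\qquad \psi\sigma_t=\nu^{-t}\psi,\qquad \vfi\tau_t=\nu^{-t}\vfi,\qquad \psi\tau_t=\nu^{-t}\psi .
\end{equation}

\medskip\noindent\textbf{3. The modular element.}
There is a strictly positive element $\delta$ affiliated with $A$ such that
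\begin{equation}\label{delta}
\de(\delta)=\delta\ot\delta,\quad \tau_t(\delta)=\delta,\quad R(\delta)=\delta^{-1},\quad \sigma_t(\delta)=\sigma'_t(\delta)=\nu^t\delta,\quad \sigma'_t=\mathrm{Ad}(\delta^{it})\,\sigma_t .
\end{equation}
Moreover $\psi=\vfi_\delta$. This means that $\psi$ has a GNS-map $\Gamma$ which is the closure of $a\mapsto\Lambda(a\delta^{1/2})$, defined on those $a\in A$ for which $a\delta^{1/2}$ extends to an element of $\cN_\vfi$. Equivalently, $\vfi=\psi_{\delta^{-1}}$.

\medskip\noindent\textbf{4. The multiplicative unitary.}
The dual $(\ah,\deh)$ is a reduced \cst-algebraic quantum group acting on $H$, and its objects carry a hat. The multiplicative unitary $W\in M(A\ot\ah)$ satisfies
\begin{gather}
(\om\ot\io)(W^*)\Lambda(a)=\Lambda((\om\ot\io)\de(a))\qquad(\om\in N_*,\ a\in\cN_\vfi),\label{Wdef}\\
\de(x)=W^*(1\ot x)W,\qquad \chi\deh(y)=W(y\ot1)W^*,\notag\\
(\de\ot\io)(W)=W_{13}W_{23},\qquad(\io\ot\deh)(W)=W_{13}W_{12},\label{bichar}\\
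(R\ot\hat R)(W)=(\tau_t\ot\hat\tau_t)(W)=W,\qquad(\sigma_t\ot\hat\tau_t)(W)=W(1\ot\hat\delta^{it}).\label{Wcov}
\end{gather}
The multiplicative unitary of the dual is $\chi(W^*)$, and the bidual is $(A,\de)$ with the same weight $\vfi$. The last equality in (\ref{Wcov}) is the formula for the dual modular group in section 8 of \cite{KV1}, applied to $(\ah,\deh)$. For $\theta\in B(H)_*$ we put
\[x_\theta=(\io\ot\theta)(W).\]
This element depends only on the restriction of $\theta$ to $\hat N$, and the $x_\theta$ are dense in $A$. They lie in $D(S)$, and $S(x_\theta)^*=x_{\bar\theta}$.

\medskip\noindent\textbf{5. The convolution algebra.}
The space $L^1(A)=N_*$ is a Banach algebra under $\om\star\eta=(\om\ot\eta)\de$. Let $L=L^1_*(A)$ consist of those $\om$ for which there is $\om^*\in L^1(A)$ with $\om^*=\bar\om S$ on $D(S)$. It is a dense subalgebra of $L^1(A)$, and a Banach $^*$-algebra for the norm $\|\om\|_*=\max\{\|\om\|,\|\om^*\|\}$. We always give $L$ this norm, so every $^*$-representation of $L$ is contractive. The map $\lambda(\om)=(\om\ot\io)(W)$ restricts to an injective $^*$-homomorphism $L\to\ah$ with dense range.

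\medskip\noindent\textbf{6. Square integrability.}
Let $\cI$ consist of those $\om\in L^1(A)$ for which there is $\xi(\om)\in H$ with $\om(a^*)=\langle\xi(\om),\Lambda(a)\rangle$ for all $a\in\cN_\vfi$. This is a dense left ideal of $L^1(A)$, we have $\xi(\eta\star\om)=\lambda(\eta)\xi(\om)$, and $\lambda(\cI)\subseteq\cN_{\hat\vfi}$. Since $\om(xy)=\langle\xi(\om),y^*\Lambda(x^*)\rangle$, we get
\begin{equation}\label{CS}
\|\om x\|\leq\|\xi(\om)\|\,\|\Lambda(x^*)\|\qquad(\om\in\cI,\ x^*\in\cN_\vfi).
\end{equation}
Let $H_0\subseteq H$ be the dense subspace of right bounded vectors for $\hat\vfi$. For $u,v\in H_0$ the functional $\om_{v,u}$ lies in $\hat\cI$. By biduality, $x_{\om_{u,v}}^*=\hat\lambda(\om_{v,u})$ belongs to $\cN_\vfi$.

\medskip\noindent\textbf{7. Invariant elements.}
The weight $\vfi$ extends to a faithful normal weight on $N$. By section 3 of \cite{KV2},
\begin{equation}\label{strong}
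\vfi((\om\ot\io)\de(x))=\vfi(x)\quad\text{in }[0,\infty]
\end{equation}
for all $x\in N^+$ and all normal states $\om$. It follows that the von Neumann algebra $\{y\in N\mid\de(y)=y\ot1\}$ is $\C1$. Indeed, if $e\neq1$ is a projection in it, we can take $\om(e)=0$ in (\ref{strong}) and find $e=0$. By slicing the outer legs, we see that for an operator $T$ with three legs, the middle one in $N$,
\begin{equation}\label{const}
(\io\ot\de\ot\io)(T)=T_{124}\quad\Longrightarrow\quad T=Y_{13}\ \text{ for some }Y .
\end{equation}

\section{The generator of a $^*$-representation}

Let $\om\in L$ and $\theta\in B(H)_*$. For $y\in D(S)$ we have $x_\theta S(y)^*=S(x_{\bar\theta}\,y)^*$. Hence
\begin{equation}\label{module}
\om x_\theta\in L,\qquad(\om x_\theta)^*=\om^*x_{\bar\theta},\qquad\|\om x_\theta\|_*\leq\|\om\|_*\|\theta\| .
\end{equation}
We begin with a standard smoothing argument (compare section 2 of \cite{DS}).

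\begin{lemma}\label{dense}
The space $\cI\cap L$ and the linear span of $\{\om x_\theta\mid\om\in L,\ \theta\in B(H)_*\}$ are both dense in $L$.
\end{lemma}
\begin{demo}
For $\om\in L^1(A)$ put $\om_n=\frac{n}{\sqrt\pi}\int e^{-n^2t^2}\om\tau_t\,dt$. A shift of the contour shows that $\om_n\in L$, with $\om_n^*=\frac{n}{\sqrt\pi}\int e^{-n^2(t+i/2)^2}\bar\om R\tau_t\,dt$. Thus $\|\om_n\|_*\leq e^{n^2/4}\|\om\|$. If $\om\in L$, then $(\om\tau_t)^*=\om^*\tau_t$, so the integral defining $\om_n$ converges in $L$ and $\om_n\to\om$ in $L$.

Let $D\subseteq L$ be a $\tau$-invariant subspace which is dense in $L^1(A)$. Its closure in $L$ contains $\om_n$ for $\om\in D$, hence for all $\om\in L^1(A)$. So this closure is $L$.

Both spaces in the statement are of this kind. For the first, $\vfi\tau_t=\nu^{-t}\vfi$ shows that $\om\tau_t$ and $\om_n$ lie in $\cI$ when $\om$ does. For the second, $\tau$ preserves the set of all $x_\theta$ by (\ref{Wcov}), and this set is dense in $A$.
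\end{demo}

Given an orthonormal basis $(e_k)$ of $H$, we write $x_{kl}=x_\theta$ for $\theta=\om_{e_l,e_k}$. Then $(\om x_{kl})^*=\om^*x_{lk}$.

\begin{lemma}\label{matrix}
For $\om,\eta\in L$ we have $(\om\star\eta)x_{kl}=\sum_j(\om x_{kj})\star(\eta x_{jl})$, with convergence in $L$.
\end{lemma}
\begin{demo}
The finite partial sums of $\sum_jx_{kj}\ot x_{jl}$ are slices of $W_{13}(1\ot1\ot P)W_{23}$, where the projections $P$ increase to $1$. By (\ref{bichar}), they converge boundedly and strongly$^*$ to $\de(x_{kl})$. Hence $\sum_j\om x_{kj}\ot\eta x_{jl}=(\om\ot\eta)\,\de(x_{kl})$ in the norm of $(N\ovt N)_*$. Composing with $\de$ gives the identity in $L^1(A)$. The series of adjoints is the same series for $(\eta^*\star\om^*)x_{lk}$, so the convergence holds in $L$.
\end{demo}

The next proposition is the main step.

\begin{proposition}\label{power}
Let $\rho$ be a $^*$-representation of $L$ on a Hilbert space $K$. There is a $^*$-homomorphism $\Phi:\ah\to B(H\ot K)$ such that $(\theta\ot\io)\Phi(\lambda(\om))=\rho(\om x_\theta)$ for all $\om\in L$ and $\theta\in B(H)_*$.
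\end{proposition}
\begin{demo}
Take orthonormal vectors $e_1,\dots,e_d\in H_0$ and extend them to an orthonormal basis of $H$. For $\om\in L$, consider the finite matrix $m(\om)=[\rho(\om x_{kl})]_{k,l=1}^d$. By lemma \ref{matrix},
\begin{equation}\label{squares}
\rho((\om^*\star\om)x_{kl})=\sum_j\rho(\om x_{jk})^*\rho(\om x_{jl}).
\end{equation}
Each $j$ contributes a positive matrix. Keeping only $j=1,\dots,d$, we get the Schwarz inequality
\[m(\om)^*m(\om)\leq m(\om^*\star\om).\]

Now let $\om\in\cI\cap L$ and $h=\om^*\star\om$. The convolution powers $h^n$ lie in $\cI$, and $\|\xi(h^n)\|\leq\|\lambda(\om)\|^{2n-1}\|\xi(\om)\|$. They are self adjoint, so $(h^nx_{kl})^*=h^nx_{lk}$. Therefore (\ref{CS}) gives $\|h^nx_{kl}\|_*\leq c\,\|\xi(h^n)\|$ for $k,l\leq d$, where $c=\max_{k,l\leq d}\|\Lambda(x_{kl}^*)\|$. If $n$ is a power of $2$, repeated use of the Schwarz inequality yields
\[\|m(\om)\|^{2n}\leq\|m(h^n)\|\leq d^2c\,\|\xi(\om)\|\,\|\lambda(\om)\|^{2n-1}.\]
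Taking $2n$-th roots and letting $n\to\infty$, we find $\|m(\om)\|\leq\|\lambda(\om)\|$. By lemma \ref{dense}, this holds for all $\om\in L$.

The bound does not depend on $e_1,\dots,e_d$, and $H_0$ is dense. So there is an operator $\mu(\om)$ on $H\ot K$ with $\|\mu(\om)\|\leq\|\lambda(\om)\|$ and $(\theta\ot\io)\mu(\om)=\rho(\om x_\theta)$ for $\theta=\om_{u,v}$, $u,v\in H_0$. By (\ref{module}), this equality extends to all $\theta$, and $\mu$ preserves the involution. By lemma \ref{matrix}, $\mu$ is multiplicative. Define $\Phi$ to be the continuous extension of $\lambda(\om)\mapsto\mu(\om)$.
\end{demo}

\begin{theorem}\label{generator}
Let $C$ be a \cst-algebra. The formula $\rho(\om)=(\om\ot\io)(X)$ is a bijection between the non-degenerate $^*$-homomorphisms $\rho:L\to M(C)$ and the corepresentations $X\in M(A\ot C)$ of $(A,\de)$.
\end{theorem}
\begin{demo}
Let $\rho$ be given. Let $C$ act on $K$ by its universal representation, and take $\Phi$ from proposition \ref{power}. Let $p$ be the projection onto $[\Phi(\ah)(H\ot K)]$. Then $Z=(\io\ot\Phi)(W)$ is a unitary on the range of $1\ot p$, which we extend by zero. It satisfies
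\begin{equation}\label{Z}
(\om\ot\theta\ot\io)(Z)=\rho(\om x_\theta)\qquad(\om\in L,\ \theta\in B(H)_*).
\end{equation}
The right hand side is zero when $\theta$ vanishes on $\hat N$, so $Z\in N\ovt\hat N\ovt B(K)$.

\smallskip

\emph{Division by $W$.} We have $(\io\ot\deh\ot\io)(Z)=W_{13}Z_{124}$, because by (\ref{bichar}) and (\ref{Z}) the slice of either side by $\om\ot\theta\ot\theta'\ot\io$ is $\rho(\om x_{\theta'}x_\theta)$. Hence
\[(\io\ot\deh\ot\io)(W_{12}^*Z)=W_{12}^*W_{13}^*W_{13}Z_{124}=(W_{12}^*Z)_{124}.\]
By (\ref{const}) for the dual, $Z=W_{12}X_{13}$ with $X\in N\ovt B(K)$. Now (\ref{Z}) reads $\rho(\om x_\theta)=(\om x_\theta\ot\io)(X)$, and lemma \ref{dense} gives $\rho(\om)=(\om\ot\io)(X)$ for all $\om\in L$. Since $L$ is dense in $N_*$, this determines $X$, and the multiplicativity of $\rho$ gives $(\de\ot\io)(X)=X_{13}X_{23}$.

\smallskip

\emph{Unitarity.} In $1\ot p=Z^*Z=(X^*X)_{13}$, the first leg is trivial on the left and the second leg is trivial on the right. So this projection is $1\ot1\ot q$ for some $q$. Then $\rho(L)(1-q)=0$, and non-degeneracy forces $q=1$. Thus $p=1$, and $Z$ and $X$ are unitary.

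\smallskip

\emph{The multiplier property.} Put $D=B_0(H)\ot C$. The series (\ref{squares}) converges in norm for all indices $k,l$, so $\Phi(\lambda(\om))D\subseteq D$. Hence $\Phi(\ah)\subseteq M(D)$. By the choice of $K$, every continuous functional on $D$ is normal on $H\ot K$. As $p=1$, the subspace $[\Phi(\ah)D]$ is weakly dense in $D$, so it equals $D$. Thus $\Phi$ is a morphism from $\ah$ to $D$, and $X_{13}=W_{12}^*Z\in M(A\ot B_0(H)\ot C)$. Slicing the middle leg gives $X\in M(A\ot C)$.

\smallskip

\emph{The converse.} Let $X$ be a corepresentation and define $\rho$ by the formula. It is multiplicative, and it is non-degenerate because $X(A\ot C)=A\ot C$. The corepresentation identity can be written as $W_{12}X_{13}=X_{23}W_{12}X_{23}^*$. So
\[\rho(\om x_\theta)=(\theta\ot\io)\bigl(X(\lambda(\om)\ot1)X^*\bigr),\]
and therefore $\rho(\om x_\theta)^*=\rho(\om^*x_{\bar\theta})$. By (\ref{module}) and lemma \ref{dense}, $\rho$ preserves the involution.
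\end{demo}

Let $\ahu$ be the enveloping \cst-algebra of $L$, with canonical map $\lambda_{\uu}:L\to\ahu$. The theorem and the universal property of $\ahu$ give the following.

\begin{corollary}\label{Vhat}
There is a unique corepresentation $\hat\cV\in M(A\ot\ahu)$ with $\lambda_{\uu}(\om)=(\om\ot\io)(\hat\cV)$ for $\om\in L$. Every corepresentation of $(A,\de)$ on $C$ is $(\io\ot\gamma)(\hat\cV)$ for a unique morphism $\gamma$ from $\ahu$ to $C$.
\end{corollary}

\section{The universal bi-\cst-algebra and its corepresentations}

Let $\au$ be the enveloping \cst-algebra of $\hat L=L^1_*(\ah)$, or equivalently of the dense $^*$-subalgebra $\hat\lambda(\hat L)$ of $A$. Corollary \ref{Vhat} for the dual gives a unitary $\cV\in M(\au\ot\ah)$ such that the canonical map $\hat L\to\au$ is $\hat\lambda_{\uu}(\theta)=(\io\ot\theta)(\cV^*)$. The elements
\[a_\theta=(\io\ot\theta)(\cV)\qquad(\theta\in\hat N_*)\]
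form a dense subspace of $\au$. So identities between morphisms on $\au$ can be checked on the first leg of $\cV$.

Call a unitary $V\in M(C\ot\ah)$ \emph{admissible} if $(\io\ot\deh)(V)=V_{13}V_{12}$. By the corollary, the admissible unitaries are exactly the $(\gamma\ot\io)(\cV)$ with $\gamma$ a morphism from $\au$ to $C$. As in \cite{PW} and \cite{Kus}, we can therefore define morphisms $\pi$, $\varepsilon_{\uu}$ and $\deu$ from $\au$ to $A$, $\C$ and $\au\ot\au$ by
\[(\pi\ot\io)(\cV)=W,\qquad(\varepsilon_{\uu}\ot\io)(\cV)=1,\qquad(\deu\ot\io)(\cV)=\cV_{13}\cV_{23}.\]
Since $\pi(a_\theta)=x_\theta$, we have $\pi(\au)=A$. For $x\in A$ we put $\beta(x)=\cV^*(1\ot x)\cV$.

\begin{proposition}\label{bialg}
The morphism $\deu$ is coassociative with counit $\varepsilon_{\uu}$. We have $(\pi\ot\pi)\deu=\de\pi$, $(\io\ot\pi)\deu=\beta\pi$ and $[\deu(\au)(1\ot\au)]=[\deu(\au)(\au\ot1)]=\au\ot\au$.
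\end{proposition}
\begin{demo}
Coassociativity, the counit property and $(\pi\ot\pi)\deu=\de\pi$ are immediate on $\cV$. The next identity becomes $\cV_{13}W_{23}=\cV_{12}^*W_{23}\cV_{12}$, which expresses the admissibility of $\cV$. Since $\cV(\au\ot\ah)=\au\ot\ah$, we have, with $\theta$ ranging over $\hat N_*$,
\begin{align*}
[\deu(\au)(1\ot\au)]&=[(\io\ot\io\ot\theta)(\cV_{13}\cV_{23}(1\ot\au\ot\ah))]\\
&=[(\io\ot\io\ot\theta)(\cV_{13}(1\ot\au\ot\ah))]=\au\ot\au .
\end{align*}
In the same way $[(\au\ot1)\deu(\au)]=\au\ot\au$, and we take adjoints.
\end{demo}

So $\beta$ is a morphism from $A$ to $\au\ot A$. Composing with the surjection $\pi$, we see that
\begin{equation}\label{beta}
(\io\ot\de)\beta=(\beta\ot\io)\de,\qquad(\pi\ot\io)\beta=\de,\qquad(\deu\ot\io)\beta=(\io\ot\beta)\beta .
\end{equation}

\begin{proposition}\label{lift}
Every corepresentation $X$ of $(A,\de)$ on $C$ is $(\pi\ot\io)(Y)$ for a unique corepresentation $Y$ of $(\au,\deu)$ on $C$.
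\end{proposition}
\begin{demo}
Any such $Y$ satisfies
\begin{equation}\label{Y}
(\beta\ot\io)(X)=Y_{13}X_{23},
\end{equation}
so it is unique. For existence, put $T=(\beta\ot\io)(X)X_{23}^*$. The first identity of (\ref{beta}) gives
\[(\io\ot\de\ot\io)(T)=(\beta\ot\io)(X)_{124}\,X_{34}\,X_{34}^*X_{24}^*=T_{124}.\]
By (\ref{const}), there is a unitary $Y\in M(\au\ot C)$ satisfying (\ref{Y}). Apply $\pi$, respectively $\deu$, to the first leg of (\ref{Y}). The other two identities of (\ref{beta}) give $(\pi\ot\io)(Y)=X$ and $(\deu\ot\io)(Y)=Y_{13}Y_{23}$.
\end{demo}

\begin{corollary}\label{rigid}
If a $^*$-automorphism $\gamma$ of $\au$ satisfies $\deu\gamma=(\gamma\ot\gamma)\deu$ and $\pi\gamma=\pi$, then $\gamma=\io$.
\end{corollary}
\begin{demo}
The corepresentations $(\gamma\ot\io)(\cV)$ and $\cV$ both lift $W$.
\end{demo}

On $\ahu$, the counterparts of $\pi$ and $\deu$ are given by $(\io\ot\hat\pi)(\hat\cV)=W$ and $(\io\ot\deh_{\uu})(\hat\cV)=\hat\cV_{13}\hat\cV_{12}$.

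\begin{corollary}\label{univ}
Let $\cU\in M(\au\ot\ahu)$ be the lift of $\hat\cV$. Then $(\io\ot\hat\pi)(\cU)=\cV$ and $(\io\ot\deh_{\uu})(\cU)=\cU_{13}\,\cU_{12}$. Every corepresentation of $(\au,\deu)$ on $C$ is $(\io\ot\gamma)(\cU)$ for a unique morphism $\gamma$ from $\ahu$ to $C$.
\end{corollary}
\begin{demo}
In each equality, both sides are corepresentations with the same image under $\pi\ot\io$. The last claim combines proposition \ref{lift} with corollary \ref{Vhat}.
\end{demo}

\section{The automorphism groups and the unitary antipode}

The unitaries $\hat\delta^{it}$ are group-like and fixed by $\hat\tau$. So for $r,s,t\in\R$, the unitary $(1\ot\hat\delta^{ir})(\io\ot\hat\tau_{-s})(\cV)(1\ot\hat\delta^{it})$ is admissible. It defines a morphism $\alpha_{r,s,t}$ with
\begin{equation}\label{alpha}
(\alpha_{r,s,t}\ot\hat\tau_s)(\cV)=(1\ot\hat\delta^{ir})\,\cV\,(1\ot\hat\delta^{it}).
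\end{equation}
We have $\alpha_{r,s,t}(a_\theta)=a_{\theta'}$, where $\theta'(y)=\theta(\hat\delta^{ir}\hat\tau_{-s}(y)\hat\delta^{it})$. Hence $\alpha$ is a pointwise norm continuous action of $\R^3$ by $^*$-automorphisms of $\au$.

The map $\theta\mapsto\theta\hat R$ is an involutive $^*$-antiautomorphism of $\hat L$. It extends to an involutive $^*$-antiautomorphism $\Ru$ of the enveloping algebra $\au$. Then $\Ru(a_\theta)=a_{\theta\hat R}$, that is, $(\Ru\ot\hat R)(\cV)=\cV$.

\begin{proposition}\label{groups}
Put $\tauu_t=\alpha_{0,t,0}$, $\siu_t=\alpha_{0,t,t}$ and $\siup_t=\alpha_{t,-t,0}$. These groups commute and satisfy the relations (\ref{comm}) with respect to $\deu$. Moreover,
\[\deu\Ru=\chi(\Ru\ot\Ru)\deu,\qquad\Ru\tauu_t=\tauu_t\Ru,\qquad\siup_t=\Ru\siu_{-t}\Ru ,\]
and $\pi$ intertwines $\Ru,\tauu,\siu,\siup$ with $R,\tau,\sigma,\sigma'$.
\end{proposition}
\begin{demo}
The groups commute because $\R^3$ is abelian. Applying (\ref{alpha}) to both factors of $\cV_{13}\cV_{23}$, we get
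\begin{equation}\label{master}
\deu\,\alpha_{r,s,t}=(\alpha_{r,s,c}\ot\alpha_{-c,s,t})\deu\qquad\text{for every }c\in\R .
\end{equation}
The first three relations of (\ref{comm}) are cases with $c=0$, and the fourth is a case with $c=t$.

The antiautomorphism $\Ru\ot\Ru\ot\hat R$ sends $\cV_{13}\cV_{23}$ to $\cV_{23}\cV_{13}$, which gives the formula for $\deu\Ru$. Applying $\Ru\ot\hat R$ to (\ref{alpha}) gives $\Ru\alpha_{r,s,t}\Ru=\alpha_{-t,s,-r}$, and this contains the other two formulas. The intertwining of $\Ru$, $\tauu$ and $\siu$ follows from (\ref{Wcov}), and that of $\siup$ is a consequence.
\end{demo}

\section{The Haar weights on the universal level}

Put $\vfiu=\vfi\pi$, $\lau=\Lambda\pi$ and $\psiu=\psi\pi=\vfiu\Ru$. Since $\pi$ is an open surjection, the preimage of a dense set is dense, so these weights are proper. By proposition \ref{groups}, they are KMS with modular groups $\siu$ and $\siup$, and they inherit the relations (\ref{scale}).

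\begin{proposition}\label{inv}
The weight $\vfiu$ is left invariant and $\psiu$ is right invariant. For $f\in\au^*$ and $a\in\cN_{\vfiu}$,
\[\lau((f\ot\io)\deu(a))=(f\ot\io)(\cV^*)\,\lau(a).\]
\end{proposition}
\begin{demo}
We may assume that $f$ is a state. For a normal state $\om$ of $N$, the formula for $\beta$ shows that $\om'=(f\ot\om)\beta$ is again a normal state. Let $a\in\au$ and put $b=(f\ot\io)\deu(a)\in\au$. By proposition \ref{bialg},
\begin{equation}\label{shift}
(\om\ot\io)\de(\pi(b))=(\om'\ot\io)\de(\pi(a)).
\end{equation}
If $a\geq0$, then (\ref{strong}) gives $\vfiu(b)=\vfiu(a)$. So $\vfiu$ is left invariant, and $\psiu=\vfiu\Ru$ is right invariant.

If $a\in\cN_{\vfiu}$, then $b\in\cN_{\vfiu}$ because $b^*b\leq(f\ot\io)\deu(a^*a)$. Apply $\Lambda$ to (\ref{shift}), and use (\ref{Wdef}) and $(\beta\ot\io)(W)=\cV_{13}W_{23}$. We get
\[(\om\ot\io)(W^*)\lau(b)=(\om'\ot\io)(W^*)\lau(a)=(\om\ot\io)(W^*)\,(f\ot\io)(\cV^*)\lau(a).\]
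The formula follows, since $\om$ is arbitrary and $\ah$ acts non-degenerately on $H$.
\end{demo}

\begin{proposition}
Every right invariant proper weight on $\au$ is a positive multiple of $\psiu$, and every left invariant one is a positive multiple of $\vfiu$.
\end{proposition}
\begin{demo}
Using $\Ru$, it suffices to treat a right invariant proper weight $\eta$. Let $a\geq0$ lie in $\ker\pi$, let $b\in\cN_\eta$ and let $\om$ be a state of $A$. Then $\eta(b^*ab)<\infty$, so invariance under the state $\om\pi$ gives
\[\eta(b^*ab)=\eta\bigl((\io\ot\om)\beta(\pi(b^*ab))\bigr)=0 .\]
As $a$ is a norm limit of such elements $b^*ab$, lower semi-continuity gives $\eta(a)=0$. Therefore every positive functional dominated by $\eta$ factors through $\pi$, and $\eta=\eta_0\pi$ for a proper weight $\eta_0$ on $A$. Since positive elements lift and $(\pi\ot\pi)\deu=\de\pi$, the weight $\eta_0$ is right invariant. So it is a multiple of $\psi$.
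\end{demo}

\section{The antipode on the universal level}

We define $\Su=\Ru\tauu_{-i/2}$.

\begin{proposition}
For $\theta\in\hat N_*$ we have $a_\theta\in D(\Su)$ and $\Su(a_\theta)=(\io\ot\theta)(\cV^*)$. For $a,b\in\cN_{\vfiu}$,
\[\Su\bigl((\io\ot\vfiu)(\deu(b^*)(1\ot a))\bigr)=(\io\ot\vfiu)((1\ot b^*)\deu(a)),\]
and the elements to which $\Su$ is applied here span a core for $\Su$.
\end{proposition}
\begin{demo}
Suppose first that $t\mapsto\theta\hat\tau_t$ has an entire extension $z\mapsto\theta_z$. From $\tauu_t(a_\theta)=a_{\theta_{-t}}$ we get $a_\theta\in D(\Su)$ and $\Su(a_\theta)=a_\eta$, where $\eta=\theta_{i/2}\hat R$. Now $\eta\hat S=\theta$ on $D(\hat S)$, which says that $\bar\eta\in\hat L$ and $\bar\eta^*=\theta$. Therefore
\[\Su(a_\theta)=a_\eta=\hat\lambda_{\uu}(\bar\eta)^*=\hat\lambda_{\uu}(\theta)=(\io\ot\theta)(\cV^*).\]
Such $\theta$ are dense and $\Su$ is closed, so the first claim holds for all $\theta$.

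For $\theta=\om_{\lau(a),\lau(b)}$, proposition \ref{inv} gives $(\io\ot\vfiu)((1\ot b^*)\deu(a))=(\io\ot\theta)(\cV^*)$. Exchanging $a$ and $b$ and taking adjoints gives $(\io\ot\vfiu)(\deu(b^*)(1\ot a))=a_\theta$. This proves the second claim.

These functionals span a dense subspace of $\hat N_*$, and $\theta\mapsto a_\theta$ is bounded for the graph norm of $\Su$. The space of all $a_\theta$ is dense and $\tauu$-invariant, so it is a core for $\tauu_{-i/2}$, by the smoothing argument of lemma \ref{dense}. The last claim follows.
\end{demo}

\section{The modular element on the universal level}

\begin{proposition}
There is a unique strictly positive element $\sdeu$ affiliated with $\au$ such that $\pi(\sdeu)=\delta$ and $\deu(\sdeu)=\sdeu\ot\sdeu$. It satisfies all the relations (\ref{delta}) on the universal level.
\end{proposition}
\begin{demo}
The function $t\mapsto\delta^{it}$ is a corepresentation on $C_0(\R)$. Proposition \ref{lift} lifts it to a strictly continuous family of group-like unitaries $u_t\in M(\au)$. The uniqueness of lifts, for $C=\C$, gives $u_su_t=u_{s+t}$, $\tauu_s(u_t)=u_t$ and $\Ru(u_t)=u_{-t}$. By Stone's theorem for \cst-algebras, $u_t=\sdeu^{it}$ for a unique strictly positive affiliated element $\sdeu$. This proves existence, uniqueness and the first three relations.

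Apply $\io\ot\varepsilon_{\uu}$ to $\deu(\siu_s(u_t))=u_t\ot\siu_s(u_t)$. It shows that $\siu_s(u_t)$ is a scalar multiple of $u_t$, and applying $\pi$ shows that the scalar is $\nu^{ist}$. Conjugating by $\Ru$ gives $\siup_s(u_t)=\nu^{ist}u_t$.

Finally, put $\gamma=\mathrm{Ad}(u_t)\,\siu_t\,\siup_{-t}=\mathrm{Ad}(u_t)\,\alpha_{-t,2t,t}$. Equation (\ref{master}) with $c=t$ gives $\deu\gamma=(\gamma\ot\gamma)\deu$, and (\ref{delta}) gives $\pi\gamma=\pi$. So $\gamma=\io$ by corollary \ref{rigid}.
\end{demo}

\begin{proposition}
We have $\psiu=(\vfiu)_{\sdeu}$, with GNS-map $\Gamma\pi$.
\end{proposition}
\begin{demo}
Let $\mathcal C$ be the set of $a\in\au$ for which $a\sdeu^{1/2}$ extends to an element of $\cN_{\vfiu}$. For $a\in\mathcal C$ we have $\pi(a)\delta^{1/2}=\pi(a\sdeu^{1/2})$, so $a\in\cN_{\psiu}$ and $\Gamma\pi(a)=\lau(a\sdeu^{1/2})$. It remains to show that $\mathcal C$ is a core for the closed map $\Gamma\pi$.

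Put $g_n=\exp(-(\log\sdeu)^2/n)\in M(\au)$. This element is analytic for $\siup$, with $\siup_z(g_n)=\exp(-(\log\sdeu+z\log\nu)^2/n)$. So $g_n$ and $\siup_{i/2}(g_n)$ tend boundedly and strictly to $1$. Let $a\in\cN_{\psiu}$, and let $J$ be the modular conjugation of $\psi$. Then $ag_n\to a$, and the KMS property gives $ag_n\in\cN_{\psiu}$ and
\[\Gamma\pi(ag_n)=J\,\sigma'_{i/2}(\pi(g_n))^*J\,\Gamma\pi(a)\longrightarrow\Gamma\pi(a).\]
The element $b=a(g_n\sdeu^{1/2})$ of $\au$ satisfies $\pi(b)\delta^{-1/2}=\pi(ag_n)\in\cN_\psi$. Since $\vfi=\psi_{\delta^{-1}}$, we get $b\in\cN_{\vfiu}$. Thus $ag_n\in\mathcal C$.
\end{demo}

Together, sections 3 to 7 prove Kustermans' structure theorem.

\begin{theorem}\label{structure}
Let $(A,\de)$ be a reduced \cst-algebraic quantum group and let $\au$ be the enveloping \cst-algebra of $L^1_*(\ah)$.
\begin{enumerate}
\item $(\au,\deu)$ is a bi-\cst-algebra with a bounded counit, and it satisfies the density conditions of proposition \ref{bialg}.
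\item The surjection $\pi:\au\to A$ induces a bijection between the corepresentations of $(\au,\deu)$ and those of $(A,\de)$, and $\cU$ is a universal corepresentation.
\item All statements in items 1, 2 and 3 of section 1 hold for $\Su$, $\Ru$, $\tauu$, $\vfiu$, $\psiu$, $\siu$, $\siup$ and $\sdeu$, with the same constant $\nu$. These objects correspond under $\pi$ to those of $(A,\de)$.
\end{enumerate}
\end{theorem}

\end{document}
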